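\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=0.85in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vep}{\varepsilon}

\title{LDP for Polynomial Progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Large Deviation Principle (LDP) for the joint densities of all polynomial progressions $x,x+P_1(y),\ldots,x+P_k(y)$ in an i.i.d.\ coloring of $\{1,\ldots,N\}$, or of $\Z/N\Z$ with $N$ prime. The polynomials may have any degrees and satisfy any algebraic relations. The main step is deterministic: the set of attainable density vectors converges as $N\to\infty$. This extends theorems of Croot and of Candela and Sisask from arithmetic to polynomial progressions. As applications, we obtain an LDP for U-statistics along a polynomial progression and a limit for the associated log normalizing constants. We also show that the optimal counting constants in the polynomial Szemer\'edi and van der Waerden theorems converge.
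\end{abstract}

\noindent\textit{MSC2020 subject classifications.} 60F10, 11B30, 05D10, 82B20.

\section{Introduction}

Let ${\bf X}=(X_1,\ldots,X_N)$ be i.i.d.\ with law $\mu$ on a measurable space $\mathcal X$. Fix distinct polynomials $P_0=0,P_1,\ldots,P_k\in\Z[y]$ that vanish at $0$, and let $d$ be their largest degree (with $d=1$ if $k=0$). For a measurable $\phi:\mathcal X^{k+1}\to\R$, consider
\begin{equation}\label{eq:U}
U_N(\phi):=\frac1{N^{1+1/d}}\sum_{x\in\Z}\ \sum_{1\le y\le N^{1/d}}\phi\big(X_{x+P_0(y)},\ldots,X_{x+P_k(y)}\big),
\end{equation}
where we keep the terms whose indices are distinct elements of $[N]:=\{1,\ldots,N\}$. We call this the \emph{interval model}. In the \emph{cyclic model} $N$ is prime, indices are read modulo $N$, both $x$ and $y$ range over $\Z/N\Z$, and the normalization is $N^{-2}$. Here are three examples.

\begin{itemize}
\item If $\mathcal X=\{0,1\}$, $\phi$ is the product and $P_i=iy$, then $U_N$ counts arithmetic progressions in a random set of fixed density.
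\item If $\mathcal X=[c]$ and $\phi$ is the indicator that all arguments agree, then $U_N$ counts monochromatic copies of a progression such as $x,\ x+y,\ x+2y,\ x+y^2$. These are the configurations of the polynomial van der Waerden theorem \cite{BL}.
\item If $\mathcal X=\{-1,1\}$, $\phi$ is the product and the progression is $x,\ x+y,\ x+y^2,\ x+y+y^2$, then $NU_N$ is a four-spin Ising Hamiltonian. In the interval model it couples spins at two scales, $\sqrt N$ and $N$.
\end{itemize}

For subgraph counts in dense random graphs, Chatterjee and Varadhan \cite{CV} proved a \emph{Large Deviation Principle (LDP)} using graph limits. LDPs are also known for classical U-statistics \cite{ES}, and for U-statistics with edge weights that converge in cut metric \cite{BDM}. In the arithmetic setting, Chatterjee and Dembo \cite{CD} compared the upper tail for three-term progressions with an $N$-dimensional optimization problem, and asked about longer progressions. These were treated in \cite{BGSZ,BG,HMS}, with explicit answers when the density tends to zero. At fixed density the optimum is known in a replica symmetric range \cite{MB}. To our knowledge, for general polynomial progressions neither the comparison with an optimization problem nor the convergence of its value has been proved.

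Convergence is a substantial issue even without randomness, since there is no evident way to enlarge a subset of $[N]$ or $\Z/N\Z$ while keeping its progression counts. Answering a question of Green, Croot \cite{Croot} showed that the least density of three-term progressions in subsets of $\Z/N\Z$ of given density converges along the primes. Candela and Sisask \cite{CS} extended this to systems of pairwise independent linear forms. In $\Z/N\Z$ some polynomial counts reduce to linear ones. This holds for linearly independent $P_1,\ldots,P_k$ by Peluse \cite{Pel}, and for ``transferable'' progressions by Altman and Sawhney \cite{AS}. Kuca \cite{Kuca} has an equidistribution theorem for the wider class of ``homogeneous'' progressions. Our second example belongs to none of these classes. In the interval model mixed degrees cause a further difficulty, because the counts are then not controlled by global Gowers norms (see \cite{TZ2}). In this paper we prove both the LDP and the convergence for all polynomial progressions, in both models (Theorems \ref{thm:ldp} and \ref{thm:conv}).

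Recall from \cite{DZ} that random elements $T_N$ of a metric space satisfy an LDP with speed $N$ and good rate function $I$ if $I$ has compact sublevel sets and
\[
\liminf_{N\to\infty}\frac1N\log\P(T_N\in O)\ge-\inf_OI,\qquad
\limsup_{N\to\infty}\frac1N\log\P(T_N\in F)\le-\inf_FI
\]
for all open $O$ and closed $F$. In the cyclic model all limits are along the primes.

\subsection{Main results}

We begin with $\mathcal X=[c]$ and $\mu$ of full support. Let $\Delta$ be the simplex of probability vectors on $[c]$. A coloring $\chi:[N]\to[c]$ is identified with a function taking values in the vertices of $\Delta$.

\begin{defn}
A \emph{pattern} $\tau$ consists of polynomials $P_0,\ldots,P_k$ as above and colors $r_0,\ldots,r_k\in[c]$. For $f=(f_1,\ldots,f_c):[N]\to\Delta$, its density in the interval model is
\[
t_\tau(f):=\frac1{N^{1+1/d}}\sum_{x\in\Z}\ \sum_{1\le y\le N^{1/d}}\ \prod_{i=0}^kf_{r_i}(x+P_i(y)),
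\]
with $f=0$ outside $[N]$. In the cyclic model $t_\tau(f)$ is the average of the same product over $x,y\in\Z/N\Z$. The \emph{profile} of $f$ is $t(f):=(t_\tau(f))_{\tau\in\mathcal T}$, where $\mathcal T$ is the countable set of all patterns. Fix a metric $\rho$ for the product topology on $[0,1]^{\mathcal T}$. Finally, set $\Ent(f):=\frac1N\sum_{n}D(f(n)|\mu)$, where $D(\cdot|\cdot)$ is the Kullback--Leibler divergence.
\end{defn}

\begin{thm}\label{thm:ldp}
In both models, $t({\bf X})$ satisfies an LDP on $[0,1]^{\mathcal T}$ with speed $N$ and good rate function
\begin{equation}\label{eq:rate}
I(z)=\lim_{\delta\downarrow0}\ \limsup_{N\to\infty}\ \inf\{\Ent(f):\ f:[N]\to\Delta,\ \rho(t(f),z)<\delta\}.
\end{equation}
The right side is unchanged if $\limsup$ is replaced by $\liminf$.
\end{thm}

Most of the work goes into the last assertion, which rests on our second result.

\begin{thm}\label{thm:conv}
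In both models, the sets $K_N:=\{t(\chi):\chi\in[c]^N\}$ converge in the Hausdorff metric.
\end{thm}

\begin{remark}
Some restriction on $N$ is needed in the cyclic model, as convergence fails along the odd integers \cite{Croot}. For that model, Remark \ref{rem:formula} gives a formula for $I$ in which $N$ does not appear.
\end{remark}

\subsubsection{U-statistics and Gibbs measures}

Our first application allows an arbitrary state space and an unbounded kernel.

\begin{cor}\label{cor:U}
Suppose that $\int\exp(\lambda|\phi|)\,d\mu^{\otimes(k+1)}<\infty$ for all $\lambda>0$. Then the following hold in both models.

(i) $U_N(\phi)$ satisfies an LDP with speed $N$ and a good rate function $I_\phi$.

(ii) For every $\theta\in\R$, we have $\frac1N\log\E\exp(N\theta U_N(\phi))\to\sup_{u\in\R}\{\theta u-I_\phi(u)\}<\infty$.
\end{cor}

\subsubsection{Extremal counts}

Fix $P_0,\ldots,P_k$. For $A\subseteq[N]$, let $t(A)$ be the density of progressions contained in $A$.

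\begin{cor}\label{cor:ext}
In both models, the following converge as $N\to\infty$:

(i) $\min\{t(A):|A|\ge\alpha N\}$, for every $\alpha\in[0,1]$;

(ii) $\min_{\chi\in[c]^N}\sum_{r=1}^ct(\chi^{-1}(r))$, for every $c$.
\end{cor}

\subsection{Overview of proof}

We divide the colorings into $\exp(o(N))$ classes, on whose convex hulls the profile is almost constant (Lemma \ref{lem:cells}). This reduces Theorem \ref{thm:ldp} to Theorem \ref{thm:conv}.

In the interval model we group the points of a progression into clusters according to their $y^d$ coefficients. In the third example, the product over either cluster is a shear of $A(x,y)=f(x)f(x+y)$. We cannot replace $f$ by a global nilsequence. We show that the two-variable function $A$ can be so replaced (Lemmas \ref{lem:pet} and \ref{lem:cluster}), using Bergelson's PET induction \cite{Ber} and the concatenation method of Tao and Ziegler \cite{TZ1,TZ2}. Clusters have short range, so the nilsequence parts of the possible functions $A$ form an essentially convex set. Its support function is an extremal problem of lower degree, and this gives an induction on the degree. The statement carried through the induction is that weighted extremal values depend asymptotically only on the polynomial inequalities satisfied by the scale and by the coefficients of the weights. The Tarski--Seidenberg theorem then lets us pass between any two large scales. (For a different use of such model theory on nilmanifolds, see \cite{PS}.)

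In the cyclic model we follow the transference strategy of \cite{Croot,CS}. The new ingredient is a normal form. Every $p$-periodic polynomial orbit comes from an equation $g^{-1}g'=\mathsf A/p$, and its distribution along every progression depends only on the $\Q$-linear relations among the coefficients of $\mathsf A$ (Lemma \ref{lem:periodic}). These relations can be reproduced for any other large prime.

\subsection{Future scope}

Our arguments give no rate of convergence. In the interval model they also do not give a formula for $I$ free of $N$. We do not treat progressions with several difference variables or configurations in $\Z^2$. It would also be interesting to determine when constant functions are optimal in \eqref{eq:rate}.

\section{Proofs of Main results}

We use a countably saturated nonstandard extension ${}^*\R$. \emph{Bounded} means bounded by a standard constant, $\st$ is the standard part, and $u\approx v$ means that $u-v$ is infinitesimal. The constants in $O(\cdot)$, $\ll$ and $\gg$ are standard. Hyperfinite sets carry their uniform Loeb measure, and $\sigma$-fields are taken modulo null sets. Inside integrals, a bounded internal function stands for its standard part. Every bounded measurable function has such an internal representative. We write $\E_{n\in S}$ for an average and $[\pm L]$ for the integers in $[-L,L]$.

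In a \emph{nilmanifold} $G/\Gamma$, the group $G$ is a standard connected, simply connected nilpotent Lie group and $\Gamma$ is a lattice. Mal'cev coordinates adapted to the lower central series $(G^{(l)})$ identify $G$ with $\R^n$ and $\Gamma$ with $\Z^n$, and make the group operations polynomials over $\Q$ (see \cite{GT}). Let $\{g\}\in[0,1)^n$ be the representative of $g\Gamma$. A \emph{family} is a standard function
\[
w_a(x,y)=F(g(a,x,y)\Gamma),\qquad a\in\R^m,\quad x,y\in\Z,
\]
where $F$ is real and continuous and $g$ is a polynomial map over $\Q$. Its members $w_a$, $a\in{}^*\R^m$, are \emph{nilsequences}. Taking $a$ to be the list of coefficients, we see that every polynomial orbit of standard degree occurs. Nilsequences are closed under sums, products, and composition with continuous functions. Hence a function bounded by $1$ and measurable for the $\sigma$-field they generate is an $L^1$ limit of nilsequences with $|F|\le1$. Up to uniform approximation of $F$, there are only countably many families.

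We use the following published results.

\begin{itemize}
\item[(A)] \emph{Equidistribution} \cite[Theorems 2.9 and 8.6, equal sides]{GT}. Let $L$ be unlimited and $g:{}^*\Z^m\to{}^*G$ a polynomial of standard degree. If $(g(n)\Gamma)_{n\in[L]^m}$ is not equidistributed, then there is a nonzero standard continuous homomorphism $\eta:G\to\R$ with $\eta(\Gamma)\subseteq\Z$ such that, for each multi-index $i\ne0$, the coefficient of $n^i$ in $\eta\circ g$ is within $O(L^{-|i|})$ of ${}^*\Z$.

\item[(B)] \emph{Inverse theorem} \cite{GTZ,LSS}. Given $s$ and $\delta>0$, there are $\delta'>0$ and finitely many families in one variable such that every $f:[L]\to[-1,1]$ with Gowers norm $\|f\|_{U^s[L]}\ge\delta$ satisfies $|\E_{n\in[L]}f(n)w(n)|\ge\delta'$ for some member $w$. For prime $L$ and the norm $U^s(\Z/L\Z)$, the underlying orbit can be taken $L$-periodic \cite[Section 3]{CS}, by work of Szegedy. Conversely, given a family and $\delta'$, such a correlation implies $\|f\|_{U^s[L]}\ge\delta$ for suitable $s$ and $\delta>0$ \cite[Proposition 1.4]{GTZ4}.

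\item[(C)] \emph{Concatenation} \cite[Theorem 1.24]{TZ1}. Let $\mathbb X$ be a finite quotient of $\Z^2$ and $f:\mathbb X\to[-1,1]$. For finite multisets or probability measures $\nu_i$ on $\Z^2$, set
\[
\|f\|_{\nu_1,\ldots,\nu_n}^{2^n}:=\E_{z\in\mathbb X}\,\E_{u_i^0,u_i^1\sim\nu_i}\prod_{\omega\in\{0,1\}^n}f(z+u_1^{\omega_1}+\cdots+u_n^{\omega_n}).
\]
Let $S_i(h)$ be symmetric generalized progressions of rank at most $r$, where $h$ runs over a finite set. If $\E_h\|f\|_{(S_i(h))_{i\le n}}\ge\delta$, then $\E_{h,h'}\|f\|_{(\vep S_i(h)+\vep S_{i'}(h'))_{i,i'\le n}}\ge\vep$ for some $\vep=\vep(\delta,n,r)>0$. Here $\vep S$ is $S$ with its side lengths multiplied by $\vep$.

\item[(D)] \emph{Weyl's inequality} (see \cite[Section 2]{TZ2}). If a real polynomial $\sum_i\alpha_in^i$ has normalized exponential sum over $[\pm L]^m$ of modulus at least $\delta\in(0,1/2)$, then some positive integer $q\le\delta^{-C}$ satisfies $\|q\alpha_i\|_{\R/\Z}\le\delta^{-C}L^{-|i|}$ for all $i\neq0$. The constant $C$ depends only on $m$ and the degree.

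\item[(E)] \emph{Gowers control modulo primes} \cite[Section 2]{Pel}. For $P_0,\ldots,P_k$ as above there are $s$ and $\beta>0$ such that $|\E_{x,y\in\Z/p\Z}\prod_if_i(x+P_i(y))|\ll\min_i\|f_i\|_{U^s}^\beta+p^{-\beta}$ whenever $|f_i|\le1$.
\end{itemize}

\subsection{Proof of Theorem \ref{thm:conv} in the interval model}

We need four lemmas. All lemmas stated in this section are proved in Section \ref{sec:aux}. The first one makes the parameters of a nilsequence bounded.

\begin{lmm}\label{lem:reduce}
For each family $w$ there are a family $\tilde w$, a nilmanifold $\tilde G/\tilde\Gamma$ and a polynomial map $\tilde g(a,u)$ over $\Q$ into $\tilde G$ such that
\[
w_a(u+x,y)=\tilde w_{\{\tilde g(a,u)\}}(x,y)\qquad\text{for all $a$ and all integers $u,x,y$}.
\]
Moreover, for unlimited $M$ and standard $C$ there is an internal \emph{net} of $M^{O(1)}$ nilsequences such that every $w_a$ is infinitesimally close to one of them, uniformly on $[\pm M^C]^2$.
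\end{lmm}

\begin{defn}
For $u,u'\in{}^*\R^n$, write $u\equiv u'$ if every polynomial over $\Q$ has the same sign at $u$ and at $u'$. A standard function $\Phi:\R^n\times\mathbb N\to\R$ is \emph{tame} if $\Phi(a,M)$ is bounded and $\Phi(a,M)\approx\Phi(a',M')$ whenever $a$ is bounded, $M$ is unlimited and $(a,M)\equiv(a',M')$.
\end{defn}

Semialgebraic sets will always be defined over $\Q$, so there are countably many. We record three facts.
\begin{itemize}
\item[(T1)] Any two positive unlimited numbers satisfy $M\equiv M'$.
\item[(T2)] If $u\equiv u'$, then for every $v$ there is $v'$ with $(u,v)\equiv(u',v')$. Indeed, by Tarski--Seidenberg the projection of each semialgebraic set containing $(u,v)$ contains $u'$, and saturation applies.
\item[(T3)] If $\Phi$ is tame and $\vep>0$ is standard, then some finite linear combination of indicators of semialgebraic sets is within $\vep$ of $\Phi(a,M)$ for all $a\in{}^*[0,1]^n$ and unlimited $M$. Otherwise $\Phi$ would oscillate by more than $\vep/2$ on some part of each finite semialgebraic partition, and saturation would contradict tameness.
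\end{itemize}
For integers $R\ge1$ and $e\ge0$, let $\cI_{R,e}$ be the set of integers in $(-RM^e,RM^e]$.

\begin{lmm}\label{lem:average}
If $g(a,u)$ is a polynomial map over $\Q$ into $G$, $\Phi$ is tame and $e\ge1$, then the average of $\Phi(\{g(a,u)\},M)$ over $u\in[RM^e]$, or over $u\in\cI_{R,e}$, is tame. In particular, $\E_{x\in\cI_{R,e},\,y\in[M^b]}w_a(x,y)$ is tame for every family $w$ and integer $b\ge1$.
\end{lmm}

\begin{defn}\label{def:patch}
Let $Y$ be unlimited and $R,d\ge1$ standard. Put $\Omega:=(-RY^d,RY^d]\times[Y]$, with the first coordinate read modulo $2RY^d$. For $P\in\Z[y]$, define the \emph{shear} $B^P(x,y):=B(x+P(y),y)$. For $0\le j\le d$, cut the first coordinate into consecutive blocks $J$ of length $Y^j$. A \emph{$j$-patchwork} is a function equal to $w_{a_J}$ on each $J\times[Y]$, for one family $w$ and an internal choice of parameters $a_J$. Let $\cZ_j$ be the $\sigma$-field generated by the $j$-patchworks.
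\end{defn}

Shears preserve the measure. Patchworks have the closure and approximation properties noted above for nilsequences. We have $\cZ_0\supseteq\cdots\supseteq\cZ_d$, and every bounded internal function of $x$ alone is $\cZ_0$-measurable. Also, $\cZ_d$ is the $\sigma$-field generated by the nilsequences, since there are only $2R$ blocks and continuous functions of $(x/Y^d,y/Y)$ are nilsequences. The next two lemmas are the structural part of the argument.

\begin{lmm}\label{lem:pet}
Let $1\le j\le d$.

(i) $\cZ_j$ is invariant under shears of degree at most $j$.

(ii) Let $B,B_1,\ldots,B_r$ be bounded and $\cZ_0$-measurable, and let $Q_1,\ldots,Q_r\in\Z[y]$ have degree at least $j$. If $j=1$, assume that $B$ depends only on $x$. Then
\[
\int_\Omega B\prod_iB_i^{Q_i}=\int_\Omega\E[B|\cZ_j]\prod_iB_i^{Q_i}.
\]
\end{lmm}

\begin{lmm}\label{lem:cluster}
Let each of $A_1,\ldots,A_m$ have the form $\prod_if_i(x+P_i(y))$, where the $f_i$ are bounded and internal, and the $P_i$ are distinct, vanish at $0$ and have degree less than $d$. For distinct $\lambda_1,\ldots,\lambda_m\in\Z$ and bounded $\cZ_d$-measurable $W$,
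\[
\int_\Omega W\prod_lA_l^{\lambda_ly^d}=\int_\Omega W\prod_l\E[A_l|\cZ_d]^{\lambda_ly^d}.
\]
\end{lmm}

We now state the weighted extremal problem on which we induct. A \emph{term of order $e$} is an expression
\[
\Lambda(\chi;a,M)=\E_{x\in\cI_{R,e},\,y\in[M^b]}\,w_a(x,y)A^\chi(x,y),\qquad A^\chi(x,y)=\prod_i1\{\chi(x+P_i(y))=r_i\}.
\]
Here $\chi:\Z\to[c]$, $w$ is a family, $b\ge1$ is an integer, and the $P_i\in\Z[y]$ are distinct, vanish at $0$ and satisfy $b\deg P_i\le e$.

\begin{prop}\label{prop:tame}
Let $\Lambda_1,\ldots,\Lambda_m$ be terms of order $e$ with a common $R$, and let $\Psi:\R^m\to\R$ be Lipschitz. Then $V(a,M):=\max_\chi\Psi(\Lambda_1,\ldots,\Lambda_m)$ is tame.
\end{prop}

\begin{proof}
If $e=0$, only $2R$ values of $\chi$ matter. For each choice of them, every term is a fixed linear combination of the functions $\E_yw_a(x,y)$, which are tame by Lemma \ref{lem:average}. So let $e\ge1$ and assume the result for $e-1$.

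Consider one term. If $d=e/b$ is an integer, group the $P_i$ by their $y^d$ coefficient $\lambda$ to write
\[
A^\chi(x,y)=\prod_\lambda A_\lambda^\chi(x+\lambda y^d,y).
\]
Otherwise keep $A^\chi$ as a single factor, with no shear. In both cases the polynomials $P$ inside each factor satisfy $b\deg P\le e-1$. List the factors of all terms as $A_1^\chi,\ldots,A_n^\chi$, with exponents $b_1,\ldots,b_n$. Choose $R'$ so that all the points $x+\lambda y^d$ lie in $\cI_{R',e}$. Put $\Omega_l:=\cI_{R',e}\times[M^{b_l}]$, and let $\mathcal N_l$ be the $\sigma$-field on $\Omega_l$ generated by the nilsequences.

\emph{Step 1: the linear problem.} We claim that for any families $w^1,\ldots,w^n$, the function
\[
H(\beta,M):=\max_\chi\sum_l\E_{\Omega_l}w^l_\beta A_l^\chi
\]
is tame. Fix a standard $L$. Let $H_L(\theta,M)$ be the same maximum with weights $\tilde w^l_{\theta_l}$ and with $x$ ranging over $\cI_{L,e-1}$. It is tame by the inductive hypothesis. By Lemma \ref{lem:reduce} and translation of $\chi$, the maximum for the original weights on the window $u+\cI_{L,e-1}$ equals $H_L(\{\tilde g(\beta,u)\},M)$, where $\tilde g$ takes values in the product of the groups given by that lemma. We have
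\begin{equation}\label{eq:windows}
H(\beta,M)=\E_{u\in\cI_{R',e}}H_L(\{\tilde g(\beta,u)\},M)+O(1/L),
\end{equation}
with a constant independent of $L$. For the upper bound, write the global average as an average of window averages. For the lower bound, choose the best residue class of $u$ modulo $2LM^{e-1}$. Its windows tile the line, and we color each one optimally. A factor $A_l^\chi(x,y)$ sees a neighboring window only if $x$ is within $O(M^{e-1})$ of an endpoint, which gives the error $O(1/L)$. The average in \eqref{eq:windows} is tame by Lemma \ref{lem:average}. Since $L$ is arbitrary, the claim follows.

\emph{Step 2: convexity.} Fix an unlimited $M$, and put
\[
\mathcal C:=\big\{(\E[A_l^\chi|\mathcal N_l])_{l\le n}:\ \chi\text{ internal}\big\}\subseteq\bigoplus_lL^1(\Omega_l,\mathcal N_l).
\]
This set contains the midpoint of any two of its elements. To see this, take colorings $\chi,\chi'$ and cut the line into blocks of length $\lceil M^{e-1/2}\rceil$. On each block let $\chi''$ copy $\chi$ or $\chi'$, according to independent fair coins. Boundary effects are infinitesimal. For a fixed bounded $w$, Hoeffding's inequality gives
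\[
\E_{\Omega_l}wA_l^{\chi''}\approx\tfrac12\E_{\Omega_l}w\,(A_l^\chi+A_l^{\chi'})
\]
outside an event of probability at most $\exp(-M^{1/5})$. A union bound over the nets of Lemma \ref{lem:reduce} gives one $\chi''$ that works for all members of finitely many families. By saturation, one $\chi''$ works for all nilsequences, as required.

Let $\mathcal U$ be the set of $n$-tuples of nilsequences with $|F|\le1$ and bounded parameters. By Lemma \ref{lem:reduce}, it is $L^1$-dense in the unit ball of $\bigoplus_lL^\infty(\Omega_l,\mathcal N_l)$. The closure of $\mathcal C$ is convex and lies in this ball. So the Hahn--Banach theorem gives
\begin{equation}\label{eq:dual}
\operatorname{dist}(\psi,\mathcal C)=\sup_{w_\beta\in\mathcal U}\big\{\langle\psi,w_\beta\rangle-\st H(\beta,M)\big\},\qquad\psi\in\mathcal U,
\end{equation}
where $H$ is formed from the families of $w_\beta$.

\emph{Step 3: a minimax formula.} Fix a bounded $a$. For $v$ in the above unit ball, define $\Theta(v)$ by substituting $v_l$ for $A_l^\chi$ in every term, integrating, and applying $\Psi$. As shears preserve measure, $\Theta$ is Lipschitz for the $L^1$ norm, with a standard constant $\kappa$ independent of $(a,M)$. We have
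\[
\st\Psi(\Lambda_1,\ldots,\Lambda_m)=\Theta\big((\E[A_l^\chi|\mathcal N_l])_l\big).
\]
For terms with $b\mid e$, this is Lemma \ref{lem:cluster} with $Y=M^b$ and $W=w_a1\{x\in\cI_{R,e}\}$. (Reading $x$ cyclically changes $A_l^\chi$ only on a null set.) For the other terms it holds because $W$ is $\mathcal N_l$-measurable. Thus $\st V=\sup_{\mathcal C}\Theta=\sup_{\psi\in\mathcal U}\{\Theta(\psi)-\kappa\operatorname{dist}(\psi,\mathcal C)\}$. By \eqref{eq:dual},
\begin{equation}\label{eq:minimax}
\st V(a,M)=\sup_{\psi_\alpha\in\mathcal U}\ \inf_{w_\beta\in\mathcal U}\big\{\Theta(\psi_\alpha)-\kappa\langle\psi_\alpha,w_\beta\rangle+\kappa\st H(\beta,M)\big\}.
\end{equation}
By the choice of $R'$, there is no wrap-around in $\Theta(\psi_\alpha)$, so it is $\Psi$ applied to averages of nilsequences. Hence, for fixed families, the expression in braces is the standard part of a tame function of $(a,\alpha,\beta,M)$, by Lemma \ref{lem:average} and Step 1.

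Now let $(a,M)\equiv(a',M')$. Given $\psi_\alpha$, use (T2) to find $\alpha'$ with $(a,\alpha,M)\equiv(a',\alpha',M')$. Given any $w_{\beta'}$, use (T2) again to find $\beta$ with $(a,\alpha,\beta,M)\equiv(a',\alpha',\beta',M')$. The two expressions in braces agree, so $\st V(a,M)\le\st V(a',M')$. The reverse inequality follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv} in the interval model]
Fix patterns $\tau_1,\ldots,\tau_m$ and $\zeta\in\R^m$. By compactness of $[0,1]^{\mathcal T}$, it suffices to show that
\[
\delta_N:=\min_\chi\max_i|t_{\tau_i}(\chi)-\zeta_i|
\]
converges. Let $e$ be a common multiple of the degrees, let $N$ be unlimited, and put $M=\lceil N^{1/e}\rceil$. For a pattern $\tau$ of degree $d$, put $b=e/d$ and let $\lambda_i$ be the $y^d$ coefficient of $P_i$. For any extension of $\chi$ to all integers,
\[
t_\tau(\chi)\approx2\,\E_{x\in\cI_{1,e},\,y\in[M^b]}1_S(x/M^e,y/M^b)A^\chi(x,y),\qquad S:=\{(\xi,\eta):0\le\xi+\lambda_i\eta^d\le1\text{ for all }i\}.
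\]
The boundary of $S$ is null. At an arbitrarily small standard cost, we may therefore replace the weight $2\cdot1_S$ by $F(x/4M^e,y/4M^b)$, with $F$ continuous on $(\R/\Z)^2$. So for each standard $\vep>0$ there is a function $V$ as in Proposition \ref{prop:tame} with $|\delta_N+V(a_M,M)|\le\vep$ for all unlimited $N$. The entries of $a_M$ are rational functions of $M$. By (T1), $(a_M,M)\equiv(a_{M'},M')$ for all unlimited $M,M'$. Hence $\st\delta_N$ does not depend on the unlimited $N$, which means that $\delta_N$ converges.
\end{proof}

\subsection{Proof of Theorem \ref{thm:conv} in the cyclic model}

Let $\mathfrak g$ be the Lie algebra of $G$, with rational form $\mathfrak g_\Q$. Let $\mathsf B=(\mathsf B_1,\ldots,\mathsf B_m)$ be a tuple of standard polynomials in $\mathfrak g_\Q[t]$. For ${\bf P}=(P_0,\ldots,P_k)$, consider the $\mathfrak g^{k+1}$-valued polynomial one-forms
\[
\omega_j:=\big(\mathsf B_j(x+P_i(y))\,d(x+P_i(y))\big)_{0\le i\le k},\qquad j\le m.
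\]
Their coefficients generate a rational Lie subalgebra. Let $G_{\bf P}\le G^{k+1}$ be the corresponding group. We call a polynomial sequence $g$ \emph{$p$-periodic} if $g(0)=\id$ and $g(n+p)\Gamma=g(n)\Gamma$ for all $n$. We say that it \emph{has law $\mathsf B$} if, for every ${\bf P}$, the points $(g(x+P_i(y))\Gamma)_i$ with $x,y\in[p]$ equidistribute in $G_{\bf P}/(G_{\bf P}\cap\Gamma^{k+1})$.

\begin{lmm}\label{lem:periodic}
Let $p$ be an unlimited prime. Every $p$-periodic sequence has law $\mathsf B$ for some $\mathsf B$, and every $\mathsf B$ is the law of some $p$-periodic sequence.
\end{lmm}

We also use \emph{random rounding}, in both models. Given $f:[N]\to\Delta$, color each $n$ independently with law $f(n)$. The points of a pattern are distinct for all but $O(1)$ values of $y$, and changing one color moves $t_\tau$ by $O(1/N)$. So the resulting density has mean $t_\tau(f)+o(1)$ and variance $O(1/N)$.

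\begin{proof}[Proof of Theorem \ref{thm:conv} in the cyclic model]
Let $p,p'$ be unlimited primes and $\chi$ an internal coloring of $\Z/p\Z$. Let $f$ be the conditional expectation of $\chi$ on the $\sigma$-field generated by the nilsequences whose orbits have period $p$. By (B), all Gowers norms of the coordinates of $\chi-f$ are infinitesimal. By (E), $\chi$ and $f$ have the same profile up to an infinitesimal.

Approximate $f$ in $L^1$ by $F(g(n)\Gamma)$, where the orbit has period $p$ and $F:G/\Gamma\to\Delta$ is continuous. We may assume $g(0)=\id$. Indeed, right multiplication by an element of ${}^*\Gamma$ makes $g(0)$ bounded, and we can then absorb $\st g(0)$ into $F$. By Lemma \ref{lem:periodic} some $p'$-periodic sequence $\hat g$ has the same law as $g$. Random rounding of $F(\hat g(n)\Gamma)$ gives a coloring of $\Z/p'\Z$ whose profile is within any prescribed standard distance of $t(\chi)$. So the Hausdorff distance between $K_p$ and $K_{p'}$ is infinitesimal, and $(K_p)$ is a Cauchy sequence.
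\end{proof}

\subsection{Proofs of Theorem \ref{thm:ldp} and Corollaries \ref{cor:U} and \ref{cor:ext}}

\begin{lmm}\label{lem:cells}
In both models, for unlimited $N$ there is an internal partition of $[c]^N$ into $\exp(o(N))$ cells such that $t(f)\approx t(f')$ whenever $f$ and $f'$ lie in the convex hull of the same cell.
\end{lmm}

\begin{proof}[Proof of Theorem \ref{thm:ldp}]
Put $\widehat K_N:=\{(t(f),\Ent(f)):f:[N]\to\Delta\}$. A function with values in a finite set $\Delta'\subset\Delta$ is a coloring with palette $\Delta'$, and $(t(f),\Ent(f))$ is a fixed continuous function of the profile of that coloring. By Theorem \ref{thm:conv}, the corresponding subsets of $\widehat K_N$ converge. They approximate $\widehat K_N$ uniformly in $N$ as $\Delta'$ becomes dense. Hence $\widehat K_N$ converges to a compact set $\widehat K$. Both versions of \eqref{eq:rate} therefore equal
\[
I(z)=\inf\{h:(z,h)\in\widehat K\},
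\]
which is a good rate function. It suffices to prove the two LDP bounds at every unlimited $N$.

Let $F$ be closed, and let $C$ be a cell of Lemma \ref{lem:cells} that meets $\{t({\bf X})\in{}^*F\}$. Let $\nu$ be the law of ${\bf X}$ given ${\bf X}\in C$, and let $f(n)$ be its marginals. Then $f$ is in the convex hull of $C$, so $\st t(f)\in F$. Since $\mu^{\otimes N}$ is a product measure,
\[
-\tfrac1N\log\P({\bf X}\in C)=\tfrac1ND(\nu|\mu^{\otimes N})\ge\Ent(f),\qquad\text{and}\qquad\st\Ent(f)\ge\inf_FI.
\]
Summing over the $\exp(o(N))$ cells gives the upper bound.

Let $O$ be open and $z\in O$ with $I(z)<\infty$. Choose $f$ with $(t(f),\Ent(f))\approx(z,I(z))$, and let $\nu=\bigotimes_nf(n)$. Under $\nu$, the profile lies in ${}^*O$ with probability $1-o(1)$. Also, $\frac1N\log(d\nu/d\mu^{\otimes N})$ has mean $\Ent(f)$ and variance $O(1/N)$. Changing measure gives $\P(t({\bf X})\in{}^*O)\ge\exp(-NI(z)-o(N))$.
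\end{proof}

\begin{remark}\label{rem:formula}
In the cyclic model, consider triples $(G/\Gamma,\mathsf B,F)$ with $F:G/\Gamma\to\Delta$ continuous. Define the $\tau$-density of a triple as the Haar integral of $F_{r_0}\otimes\cdots\otimes F_{r_k}$ over $G_{\bf P}/(G_{\bf P}\cap\Gamma^{k+1})$. Define its entropy as the corresponding integral of $D(F|\mu)$, with $k=0$. By Lemma \ref{lem:periodic}, every triple gives a point of $\widehat K$. Conversely, approximate a coloring with palette $\Delta'$ by a triple, as in the proof of Theorem \ref{thm:conv}, and take barycenters. By convexity this last operation does not increase the entropy. Hence $I(z)$ is the limit, as $\delta\downarrow0$, of the infimum of the entropies of triples with profile within $\delta$ of $z$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:U}]
We use exponentially good approximations of the kernel, as in \cite{ES,BDM}. For fixed $y$, the at most $N$ index sets in \eqref{eq:U} split into $K=(k+1)^2$ classes of pairwise disjoint sets. Jensen's inequality over $y$ and H\"older's inequality over the classes give, for any kernel $\psi$ and $\lambda>0$,
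\begin{equation}\label{eq:mgf}
\frac1N\log\E\exp(\lambda N|U_N(\psi)|)\le\log\int\exp(\lambda K|\psi|)\,d\mu^{\otimes(k+1)}.
\end{equation}
Choose increasing finite partitions of $\mathcal X$ whose product partitions generate a $\sigma$-field for which $\phi$ is measurable. Let $\phi_m$ be the corresponding conditional expectations of $\phi$. By martingale convergence and Jensen's inequality, the right side of \eqref{eq:mgf} with $\psi=\phi-\phi_m$ tends to $0$ for every $\lambda$. So the $U_N(\phi_m)$ are exponentially good approximations of $U_N(\phi)$.

Up to a uniform $o(1)$, each $U_N(\phi_m)$ is a finite linear combination of pattern densities for a finite alphabet. It therefore satisfies an LDP by Theorem \ref{thm:ldp} and the contraction principle. By \cite[Theorem 4.2.16]{DZ}, $U_N(\phi)$ satisfies a weak LDP. It is exponentially tight by \eqref{eq:mgf}, which proves (i). Part (ii) is Varadhan's lemma \cite[Theorem 4.3.1]{DZ}, whose moment condition is again \eqref{eq:mgf}.
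\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ext}]
Adding a point to $A$ raises $t(A)$ by at most $(k+1)/N$. So the minimum in (i) equals $\min_A\{t(A)+(k+1)(\alpha-|A|/N)_+\}+O(1/N)$. Up to this error, both quantities are minima of fixed continuous functions over $K_N$, and Theorem \ref{thm:conv} applies.
\end{proof}

\section{Proofs of Auxiliary Results}\label{sec:aux}

\begin{proof}[Proof of Lemma \ref{lem:reduce}]
Let $D\ge1$ bound the degree of $g$ in $(x,y)$, and use the filtration $G_0=G$, $G_i=G^{(\lceil i/D\rceil)}$. The polynomial maps $\Z^2\to G$ adapted to it form, under pointwise multiplication, a connected, simply connected nilpotent Lie group $\tilde G$. This group contains all maps of degree at most $D$, and the $\Gamma$-valued maps form a lattice $\tilde\Gamma$ in it (see \cite[Section 6]{GT} and \cite[Appendix C]{GTZ}). The exponential map of $\tilde G$ is the pointwise one. So the coefficients of a map and its Mal'cev coordinates in $\tilde G$ are polynomial functions of each other over $\Q$. Take $\tilde g(a,u):=g(a,u+\cdot,\cdot)$ and $\tilde w_\theta(x,y):=F(\theta(x,y)\Gamma)$. The stated identity holds because $\tilde w_\theta$ depends only on $\theta\tilde\Gamma$.

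The element $\theta(x,y)\theta'(x,y)^{-1}$ is polynomial in $(\theta,\theta',x,y)$ and equals $\id$ when $\theta=\theta'$. So it is infinitesimally close to $\id$ on $[\pm M^C]^2$ when $\theta,\theta'$ lie in the unit cube and are within $M^{-C'}$ of each other, for a large standard $C'$. A grid of mesh $M^{-C'}$ gives the net.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:average}]
By (T3) and the reflection $u\mapsto-u$, the first assertion reduces to the following claim. Let $S$ be semialgebraic and $(a,v,L)\equiv(a',v',L')$, with $a$ bounded and $L$ positive and unlimited. Then the proportion of $u\in[L]$ with $(\{g(a,u)\},u,v)\in S$ has the same standard part for both tuples. We induct on $n=\dim G$.

Call $(a,L)$ \emph{obstructed} if there are a continuous homomorphism $\eta:G\to\R$ with $\eta(\Gamma)=\Z$, a polynomial $r\in\Q[u]$ and an integer $C$, all standard, such that
\[
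|\eta(g(a,u))-r(u)|\le C\qquad\text{for all real }u\in[0,L].
\]
For fixed $(\eta,r,C)$ this condition is semialgebraic. It therefore holds for both tuples or for neither.

Suppose there is no obstruction, as is the case when $n=0$. Since $a$ is bounded, the integers arising in (A) would be standard and would give an obstruction. So the orbit is equidistributed on $[tL]$ for every standard $t\in(0,1]$. Thus $(\{g(a,u)\},u/L)$ is equidistributed in $[0,1]^{n+1}$. Divide this cube into cubes of side $1/m$, and put $S'=\{(\theta,t):(\theta,tL,v)\in S\}$. A cube that meets both $S'$ and its complement meets the zero set of one of $O_S(1)$ nonzero polynomials of degree $O_S(1)$. There are $O_S(m^n)$ such cubes. So the required standard part is the limit, as $m\to\infty$, of the fraction of cubes contained in $S'$. Containment of a given cube is a semialgebraic condition on $(v,L)$, and the claim follows.

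Suppose instead that $(\eta,r,C)$ is an obstruction. Choose $\gamma\in\Gamma$ with $\eta(\gamma)=1$, and a standard period $q$ of $r$ modulo $1$. It suffices to treat each class $u=u_0+qu_1$, with $-q<u_0\le0$ and $u_1\in[L/q]$. On this class $r_0(u):=r(u)-r(u_0)$ is an integer. Also, $\sigma(u):=\eta(g(a,u))-r_0(u)$ is bounded, by the same constant for both tuples. The map
\[
g_1(a,u_1):=\gamma^{-\sigma(u)}g(a,u)\gamma^{-r_0(u)}
\]
is polynomial over $\Q$ and takes values in the rational subgroup $\ker\eta$. Writing $\{\cdot\}_1$ for representatives in that subgroup, we have $\{g(a,u)\}=\{\gamma^{\sigma(u)}\{g_1(a,u_1)\}_1\}$. The map $\{\cdot\}$ is semialgebraic on bounded boxes. So our event is a semialgebraic condition on $(\{g_1(a,u_1)\}_1,u_1,a,v)$, and the inductive hypothesis applies.

For the second assertion, note that $\theta\mapsto F(\theta\Gamma)$ is tame, so that $\Phi(\theta,M):=\E_{y\in[M^b]}\tilde w_\theta(0,y)$ is tame. The average in question is $\E_{u\in\cI_{R,e}}\Phi(\{\tilde g(a,u)\},M)$.
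\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pet}]
\emph{Part (i).} Let $\lambda$ be the $y^j$ coefficient of $P$, and let $\xi\in(0,1]$ be the relative position of $x$ in its block. Outside a null set, $x+P(y)$ lies $\lfloor\st(\xi+\lambda(y/Y)^j)\rfloor$ blocks after $x$. This offset takes finitely many values. It is $\cZ_j$-measurable because $\xi$ and $y/Y$ are $j$-patchworks. On each of its level sets, the shear of a $j$-patchwork agrees with a $j$-patchwork.

\emph{Part (ii).} We replace $B$ by $B-\E[B|\cZ_j]$, and must show that the integral vanishes. If $j=1$, the new $B$ still depends only on $x$. Indeed, a cyclic shift in $y$ of a patchwork consists of two patchworks on complementary ranges of $y$, so $\cZ_1$ is invariant under all such shifts. Hence so is $\E[B|\cZ_1]$, and we may average its internal representative over the shifts.

Choose internal representatives, scale them to be bounded by $1$, and extend them by zero to $y\notin[Y]$. Suppose the integral is nonzero, so that $r\ge1$. We will find a $j$-patchwork that correlates with $B$, which is a contradiction.

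\emph{Step 1: removing structured factors.} Let $C_1,\ldots,C_m$ be such representatives of $\cZ_0$-measurable functions. Let $z_i(h)\in{}^*\Z^2$ and $W_h$ depend internally on $h$, with $|W_h|\le1$ and $W_h=0$ for $y\notin[Y]$. We claim that
\begin{equation}\label{eq:remove}
\E_h\Big|\E_{z\in\Omega}W_h(z)\prod_iC_i(z+z_i(h))\Big|\gg1
\ \Longrightarrow\
\E_h\E_{k\in[\pm Y]^s}\E_{(x,y)\in\Omega}\prod_{\omega\in\{0,1\}^s}W_h(x,y+\omega\cdot k)\gg1
\end{equation}
for some standard $s$. Approximate each $C_i$ in $L^1$ by a $0$-patchwork. The error is uniform in $h$. For fixed $(h,x)$, the product is now a nilsequence in $y$ from one fixed family, times the indicator of an interval. After smoothing its two endpoints, the indicator can be absorbed into the family. By the converse part of (B), $\|W_h(x,\cdot)\|_{U^s[Y]}\gg1$ for a proportion $\gg1$ of the pairs $(h,x)$. The other pairs contribute nonnegatively, and \eqref{eq:remove} follows.

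\emph{Step 2: linearization.} Consider inequalities of the form
\begin{equation}\label{eq:state}
\E_{h\in[\pm Y]^p}\Big|\E_{(x,y)\in\Omega}B(x,y)\prod_{i=1}^rB_i\big(x+Q_i(y,h),y+\ell_i(h)\big)\Big|\gg1,
\end{equation}
where the $B_i$ are $\cZ_0$-measurable and the $Q_i,\ell_i$ are standard integer polynomials. In this step, degrees and leading terms refer to $y$ unless stated otherwise. We maintain the following property:
\begin{itemize}
\item[$(*)$] each $Q_i$ has positive degree, and its leading term has total degree at least $j$ in $(y,h)$.
\end{itemize}
We start with $p=0$. Put $Q_0=0$, $\ell_0=0$, $B_0=B$ and $D=\max_i\deg Q_i$. Suppose $D\ge2$, and choose a \emph{pivot} of degree $D$, say $Q_1$.

Substitute $x\mapsto x-Q_1$, apply \eqref{eq:remove} to remove all factors for which $Q_i-Q_1$ is free of $y$, and substitute back. This gives a new inequality \eqref{eq:state}, with auxiliary variables $(h,k)$ and polynomials
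\[
Q_{i,\omega}(y)=Q_1(y)+(Q_i-Q_1)(y+\omega\cdot k),
\]
where $i\ge0$ runs over the indices that were not removed. The factor with $(i,\omega)=(0,0)$ is $B(x,y)$. The other copies of $B$ join the list of the $B_i$, which is allowed because $B$ is $\cZ_0$-measurable.

We check $(*)$. We have $Q_{i,0}=Q_i$. For $\omega\ne0$, write $Q_{i,\omega}=Q_i+Q'$, where every monomial of $Q'$ involves $k$. If $i\ne0$ and $\deg Q'\le\deg Q_i$, then all monomials in the leading term of $Q_i$ survive. Otherwise $Q_i-Q_1$ has the same leading term $-a(h)y^D$ as $-Q_1$. Then $Q_{i,\omega}$ has leading term $-D(\omega\cdot k)a(h)y^{D-1}$. This has positive degree, and the same total degree as $a(h)y^D$.

We next choose pivots so that the process ends. Let $n_l$ be the number of distinct leading coefficients among the $Q_i-Q_1$, $i\ge0$, of degree $l$. The polynomials $Q_{i,\omega}-Q_1$ have positive degree and give the same numbers $n_l$ for $l\ge1$. If they all have the leading term of $-Q_1$, then $D$ decreases. Otherwise, let $l$ be their least degree. Take as the new pivot a $Q_{i,\omega}$ for which $Q_{i,\omega}-Q_1$ has degree $l$ and a leading term different from that of $-Q_1$. This pivot has degree $D$. Relative to it, $n_D,\ldots,n_{l+1}$ are unchanged and $n_l$ drops by one. So $(D,n_D,\ldots,n_1)$ decreases lexicographically, and we reach $D=1$ in finitely many steps.

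Now $Q_i=a_i(h)y+b_i(h)$, where $a_i$ is a nonzero polynomial of degree at least $j-1$ in $h$. Put $v_i(h):=(-a_i(h),1)$. For $i=1,\ldots,r$ in turn, substitute $x\mapsto x-a_i(h)y$, remove all translates of the $i$-th factor by \eqref{eq:remove}, and substitute back. Each round replaces the remaining factors by products of their translates along $v_i(h)$. Listing the directions with multiplicity, we obtain
\[
\E_h\E_{k\in[\pm Y]^n}\E_{z\in\Omega}\prod_{\omega\in\{0,1\}^n}B\Big(z+\sum_i\omega_ik_iv_i(h)\Big)\gg1.
\]
View $B$ as a function on $\mathbb X:=\Z/2RY^d\Z\times\Z/(2n+2)Y\Z$, where the second coordinate does not wrap around in this expression. Every factor with $\omega\ne(1,\ldots,1)$ is independent of some $k_i$. So the Gowers--Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:box}
\E_h\|B\|_{S_1(h),\ldots,S_n(h)}\gg1,\qquad S_i(h):=\{kv_i(h):|k|\le Y\}.
\end{equation}

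\emph{Step 3: spreading out the directions.} This step adapts the equidistribution arguments of \cite{TZ2,AS} to two coordinates. Call a probability measure $\nu$ on ${}^*\Z^2$ \emph{flat} if, for some standard $m\ge j-1$, it is supported in $[\pm O(Y^{m+1})]\times[\pm O(Y)]$ and $\|\nu\|_{\ell^2}^2\ll Y^{-m-2}$.

Suppose $a=a_i$ has degree $m\ge1$. Let $\nu_{\bf h}$ be the law of $\sum_{u\le T_0}k_uv_i(h_u)$, with the $k_u$ independent and uniform on $[\pm\vep Y]$. We claim that for a standard $T_0$ depending only on $a$, and every standard $\vep\in(0,1]$,
\begin{equation}\label{eq:flat}
\E_{h_1,\ldots,h_{T_0}}\|\nu_{\bf h}\|_{\ell^2}^2\ll_\vep Y^{-m-2}.
\end{equation}
The left side is a collision probability, so it suffices to take $\vep=1$. By Parseval it then equals $\int_{[0,1]^2}\sigma^{T_0}$, where
\[
\sigma(\alpha,\beta):=\E_{h,k,k'}\exp\big(2\pi\mathrm i(k-k')(\beta-\alpha a(h))\big)\in[0,1].
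\]
Let $a_*\neq0$ be a top-degree coefficient of $a$. If $\sigma\ge\delta$, then (D) gives $q\le\delta^{-C}$ with
\[
\|qa_*\alpha\|_{\R/\Z}\le\delta^{-C}Y^{-m-1},\qquad\|q(\beta-\alpha a(0))\|_{\R/\Z}\le\delta^{-C}Y^{-1}.
\]
So $\{\sigma\ge\delta\}$ has measure at most $4\delta^{-3C}Y^{-m-2}$, and \eqref{eq:flat} holds for $T_0>3C$.

Fix a $T_0$ that works for all nonconstant $a_i$, and a power of two $T\ge nT_0$. Applying (C) to \eqref{eq:box} $\log_2T$ times, we find a standard $\vep>0$ such that the box norm of $B$ along the multisets
\[
\vep S_{i_1}(h_1)+\cdots+\vep S_{i_T}(h_T),\qquad(i_1,\ldots,i_T)\in[n]^T,
\]
is $\gg1$ on average over $h_1,\ldots,h_T$. In each sum some index $i$ occurs at least $T_0$ times. By \eqref{eq:flat} and Markov's inequality, we can fix $h_1,\ldots,h_T$ so that the norm is $\gg1$ and each sum whose repeated index has nonconstant $a_i$ has a flat convolution factor.

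A constant $a_i$ can occur only when $j=1$. Then $B=f(x)1_{[Y]}(y)$, and shifting $y$ by $O(\vep'Y)$ changes $B$ by $O(\vep')$ in $L^1$. For a small standard $\vep'$, we can therefore add $\{0\}\times[\vep'Y]$ to every multiset and keep the norm $\gg1$. The uniform measure on $\vep S_i+\{0\}\times[\vep'Y]$ is flat with $m=0$, since $a_i\neq0$. In all cases, $\|B\|_{\nu_1,\ldots,\nu_{n'}}\gg1$ for measures $\nu_i$ that each have a flat convolution factor.

\emph{Step 4: passing to a box.} Put $\Pi:=[Y^j]\times[Y]$. Let $\nu$ have a flat factor $\nu'$, and let $f:\mathbb X\to[-1,1]$. Set $\kappa(u):=\E_zf(z)f(z+u)$. The law of the difference of two samples from $\nu'$ has $\ell^2$ norm at most $\|\nu'\|_{\ell^2}$. It is supported in a box $\Pi'$ of size $O(Y^{m+2})$, which we may take to be a disjoint union of translates of $\Pi$, as $m+1\ge j$. Therefore
\[
\|f\|_\nu^2\le\|f\|_{\nu'}^2\ll\big(\E_{u\in\Pi'}\kappa(u)^2\big)^{1/2}\le\big(\E_{u,u'\in\Pi}\kappa(u-u')^2\big)^{1/4}\le\|f\|_{\Pi,\Pi}.
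\]
The second and fourth inequalities are Cauchy--Schwarz. For the third, write $\kappa(u)^2=\langle\mathsf T^u(f\otimes f),f\otimes f\rangle$, with $\mathsf T$ the diagonal shift, and use $\|\E_{u\in\Pi'}\mathsf T^u(f\otimes f)\|_2\le\|\E_{u\in\Pi}\mathsf T^u(f\otimes f)\|_2$.

Apply this bound to the multiplicative derivatives of $B$ in all directions but one, and use H\"older's inequality. This replaces one $\nu_i$ by two copies of $\Pi$. Repeating, we get $\|B\|_{\Pi,\ldots,\Pi}\gg1$, with $s=2n'$ copies.

\emph{Step 5: the patchwork.} Fixing the variables $u_i^1$ in this norm, we see that for a proportion $\gg1$ of $z\in\mathbb X$,
\begin{equation}\label{eq:corr}
\Big|\E_{u\in\Pi^s}B(z+u_1+\cdots+u_s)\prod_{i\le s}\varphi_i(u)\Big|\gg1,
\end{equation}
where $|\varphi_i|\le1$ and $\varphi_i$ is independent of $u_i$. The periodic lift of $B$ to ${}^*\Z^2$ is a sum of translates of the pieces $B_J:=B1_{J\times[Y]}$, where $J$ runs over the blocks of length $Y^j$. Only $O(1)$ of these translates meet $z+\Pi+\cdots+\Pi$. So for a proportion $\gg1$ of the blocks, \eqref{eq:corr} holds for some $z$ with $B_J$ in place of $B$.

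The homomorphism $\pi(x,y):=y+(2s+5)Yx$ is injective on the strip $|y|\le(s+2)Y$, which contains all the points involved. Let $f_J$ be the push-forward of $B_J$ under $\pi$. It is supported on an interval of length $O(Y^{j+1})$, and $\pi(\Pi)$ has density $\gg1$ in such an interval. Transport \eqref{eq:corr} to a sufficiently large cyclic group of order $O(Y^{j+1})$, absorbing the indicators of $\pi(\Pi)$ into the $\varphi_i$. The Gowers--Cauchy--Schwarz inequality gives $\|f_J\|_{U^s}\gg1$. By (B), $f_J$ correlates with a nilsequence. Composing with $\pi$, so does $B_J$. The constants are uniform in $J$, and by pigeonholing one family serves a proportion $\gg1$ of the blocks. Adjust the signs on these blocks and put $0$ on the others. This gives a $j$-patchwork that correlates with $B$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cluster}]
Let $A=\prod_if_i^{P_i}$ be one of the $A_l$. Call $\Xi$ \emph{distant} if it is a product of functions $C^Q$, with $C$ bounded and $\cZ_0$-measurable and $\deg Q=d$. For $0\le j\le d$ we construct a product $A^{(j)}=\prod_iB_i^{P_i}$, over a subset of the indices, with three properties: the $B_i$ are bounded and $\cZ_j$-measurable, the differences of the $P_i$ have degree greater than $j$, and $\int A\,\Xi=\int A^{(j)}\Xi$ for all distant $\Xi$.

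Take $A^{(0)}=A$. Given $A^{(j-1)}$, replace each $B_i$ in turn by $\E[B_i|\cZ_j]$. The integrals are unchanged, by Lemma \ref{lem:pet}(ii) after a shear by $-P_i$. (For $j=1$, the function being replaced depends only on $x$.) Whenever $\deg(P_{i'}-P_i)=j$, merge the two factors into $(B_iB_{i'}^{P_{i'}-P_i})^{P_i}$, using Lemma \ref{lem:pet}(i). This gives $A^{(j)}$.

By Lemma \ref{lem:pet}(i), $A^{(d)}$ is $\cZ_d$-measurable and every bounded $\cZ_d$-measurable function is distant. Hence $A^{(d)}=\E[A|\cZ_d]$. In the integral of the lemma, after a shear by $-\lambda_ly^d$, the product of all factors other than $A_l$ is distant. So the $A_l$ can be replaced one at a time.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:periodic}]
Let $\mathcal D$ be the set of elements of ${}^*\Z$ divisible by every standard positive integer. It is an ideal and a $\Q$-vector space. It contains $(p-1)!$, so it maps onto the field ${}^*\Z/p\,{}^*\Z$. Choose a $\Q$-subspace $\mathcal V\subseteq\mathcal D$ that maps bijectively onto this field. The field is uncountable, so $\mathcal V$ has infinite dimension.

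For $\mathsf A\in\mathfrak g_\Q[t]\otimes_\Q\mathcal V$, let $g_{\mathsf A}$ solve
\[
g^{-1}g'=\mathsf A(t)/p,\qquad g(0)=\id.
\]
By nilpotency the series of iterated integrals for the solution terminates. So the coordinates of $g_{\mathsf A}$ are polynomials over $\Q$ in $t$ and the coefficients of $\mathsf A/p$. The element $g_{\mathsf A}(n)^{-1}g_{\mathsf A}(n+p)$ is the value at $s=1$ of the solution with right side $\mathsf A(n+ps)$. Its coordinates are thus polynomials over $\Q$, without constant term, in elements of $\mathcal D$. They are therefore integers, and $g_{\mathsf A}$ is $p$-periodic.

\emph{The law of $g_{\mathsf A}$.} Write $\mathsf A=\sum_ja_j\mathsf B_j$, with $a_j\in\mathcal V$ linearly independent over $\Q$. Every $\mathsf B$ arises in this way. We claim that $g_{\mathsf A}$ has law $\mathsf B$. The map ${\bf g}(x,y):=(g_{\mathsf A}(x+P_i(y)))_i$ satisfies ${\bf g}(0,0)=\id$ and ${\bf g}^{-1}d{\bf g}=p^{-1}\sum_ja_j\omega_j$. So it takes values in ${}^*G_{\bf P}$. By periodicity, we may test equidistribution on $[p^2]^2$.

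If equidistribution fails, take $\eta$ from (A), and view it also as a rational functional on the Lie algebra of $G_{\bf P}$. Then $d(\eta\circ{\bf g})=p^{-1}\sum_ja_j\eta(\omega_j)$, so the coefficients of $\eta\circ{\bf g}$ lie in $p^{-1}\mathcal V$. They are within $O(p^{-2})$ of integers, so they are integers. As $\mathcal V$ contains no nonzero multiple of $p$, they vanish. By independence of the $a_j$, every $\eta(\omega_j)$ is zero. Thus $\eta$ vanishes on generators of the Lie algebra, contradicting $\eta\ne0$.

\emph{Normal form.} It remains to show that every $p$-periodic $g$ has the same orbit as some $g_{\mathsf A}$. We prove by induction on $l$ that $g=g_{\mathsf A}\,z\,\gamma$, where $z$ and $\gamma$ are polynomial sequences in ${}^*G^{(l)}$ and ${}^*\Gamma$ respectively, with $z(0)=\gamma(0)=\id$. For $l=1$ take $\mathsf A=0$ and $z=g$.

Given such a factorization, both $g_{\mathsf A}$ and $g_{\mathsf A}z$ are $p$-periodic. Modulo $G^{(l+1)}$ the sequence $z$ is central. So its image $\bar z(n)=\sum_{i\ge1}\alpha_i\binom ni$ in $G^{(l)}/G^{(l+1)}\cong\R^m$ satisfies $\bar z(n+p)-\bar z(n)\in{}^*\Z^m$. The top coefficient of this difference shows that $p\alpha_i\in{}^*\Z^m$ for the largest $i$. Since $\binom{n+p}i\equiv\binom ni\pmod p$, we can subtract that term and repeat. So $p\alpha_i\in{}^*\Z^m$ for all $i$. Write $p\alpha_i=v_i+pm_i$, with $v_i\in\mathcal V^m$ and $m_i\in{}^*\Z^m$.

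Using the Mal'cev basis, add $\frac d{dt}\sum_iv_i\binom ti$ to $\mathsf A$. Modulo $G^{(l+1)}$, this multiplies $g_{\mathsf A}$ by the central sequence $p^{-1}\sum_iv_i\binom ni$. Lift $\sum_im_i\binom ni$ to a polynomial sequence in ${}^*(\Gamma\cap G^{(l)})$ and absorb it into $\gamma$. The remaining factor lies in ${}^*G^{(l+1)}$, which completes the induction. For large $l$ we obtain $g(n)\Gamma=g_{\mathsf A}(n)\Gamma$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cells}]
We first construct an internal set $\mathcal W$ of $\exp(o(N))$ functions $[N]\to[-1,1]$ with the following property. If $u$ is bounded and $\langle u,w\rangle:=\E_nu(n)w(n)\approx0$ for all $w\in\mathcal W$, then every pattern count with $u$ in one position and bounded functions in the others is infinitesimal.

In the interval model, for a pattern of degree $d$, take $Y=\lceil N^{1/d}\rceil$ and $R$ large in Definition \ref{def:patch}. Extend all functions by zero outside $[N]$. Up to a constant factor and an infinitesimal, the count is an integral over $\Omega$. By Lemma \ref{lem:pet}(ii), it vanishes if $u$ is orthogonal to all $1$-patchworks. By Lemma \ref{lem:reduce}, the $1$-patchworks from one family have a net of size $Y^{O(N/Y)}=\exp(o(N))$. We take the averages over $y$ of the members of this net, scaled to be bounded by $1$. In the cyclic model, by (B) and (E), it suffices to take the nets of nilsequences on $[N]$, which have size $N^{O(1)}$. In both cases countably many nets are enough. By saturation they lie in one internal set $\mathcal W$ of size $\exp(o(N))$.

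We now use the weak regularity argument of Frieze and Kannan \cite{FK}. Choose an infinitesimal $\delta>0$ with $\delta^{-2}\log(2|\mathcal W|+1)=o(N)$. Given $u=1\{\chi=r\}$, start from $v=0$. While $|\langle u-v,w\rangle|>\delta$ for some $w\in\mathcal W$, replace $v$ by $v\pm\delta w$, so that $\|u-v\|_2^2$ drops by at least $\delta^2$. This stops within $\delta^{-2}$ steps, so there are $\exp(o(N))$ possible outputs. Put two colorings in the same cell if they have the same output for every color. If $f,f'$ lie in the convex hull of a cell, then $|\langle f_r-f_r',w\rangle|\le2\delta$ for all $r$ and all $w\in\mathcal W$. Replacing one factor at a time gives $t_\tau(f)\approx t_\tau(f')$ for every $\tau$.
\end{proof}

\end{document}
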